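\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\epsilon{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\allowdisplaybreaks
\title{Pure capillary solitary waves do not exist in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the irrotational pure capillary water wave equations in 3D have no fully localized solitary waves, in either finite or infinite depth. The amplitude and speed are arbitrary, and the free surface need not be a graph. In finite depth the result holds for $H^1$ profiles with finite kinetic energy, and in all higher dimensions as well. In infinite depth we assume that the elevation is $O(|x|^{-1-\epsilon})$.
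\end{abstract}

\maketitle

\section{Introduction}

A solitary wave moves at constant speed, keeps its shape, and dies out in every horizontal direction. Whether an incompressible, irrotational fluid can carry such a wave depends on gravity, surface tension and the depth. In 2D the last open combination was settled by Ifrim, Pineau, Tataru and Taylor \cite{IPTT}, who ruled out pure capillary waves in finite depth. The purpose of this paper is to prove the 3D counterpart of their theorem, in both finite and infinite depth. These are the two cases left open in Table 1.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|l|}
\multicolumn{4}{c}{Table 1: Fully localized solitary waves in 3D}\\
\hline
Gravity & Capillarity & Depth & Existence\\
\hline
Yes & Yes & Infinite & Yes \cite{BGW22}\\
Yes & No & Infinite & No \cite{LN}\\
No & Yes & Infinite & No (Theorem \ref{Deep})\\
Yes & Yes & Finite & Yes \cite{GS,BGW18}\\
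Yes & No & Finite & No \cite{LN}\\
No & Yes & Finite & No (Theorem \ref{Finite})\\
\hline
\end{tabular}
\end{center}
\medskip

Stated informally, we prove the following.

\begin{thm}
The 3D irrotational pure capillary water wave problem has no solitary waves, in finite or in infinite depth, whether or not the free surface is a graph. In finite depth the same is true in every higher dimension.
\end{thm}

The precise statements are Theorems \ref{Finite} and \ref{Deep}. They differ in what is assumed at infinity. In finite depth, as in \cite{IPTT}, no rate of decay is needed. In infinite depth we require the elevation $\eta$ to be $O(|x|^{-\beta})$ for some $\beta>1$. These are exactly the power rates which guarantee $\eta\in L^2(\R^2)$, but we have not been able to treat a general $H^1$ profile there. Nor do we treat infinite depth in dimensions above three.

\subsection*{Historical perspectives}
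In 2D deep water, Hur \cite{Hur12} excluded pure gravity waves which decay like $|x|^{-1-\epsilon}$. Ifrim and Tataru \cite{IT} removed the rate, excluded pure capillary waves as well, and left higher dimensions as an open problem. These proofs, and that of \cite{IPTT}, rest on conformal mappings. The 2D results do depend on irrotationality: with constant vorticity, pure capillary solitary waves exist in finite depth \cite{HLTZ}.

In 3D, solitary waves exist when both restoring forces are present \cite{GS,BGW18,BGW22}. For pure gravity, Craig \cite{Craig} excluded waves of one sign, and Lokharu and Nilsson \cite{LN} recently proved non-existence in both depths, for graphs with $\eta\in H^1\cap W^{1,\infty}$. Their proof uses an anisotropic Pohozaev identity. With surface tension this identity acquires a term which can balance the kinetic energy, as does the earlier identity of Hur \cite{Hur15}. The only non-existence results for 3D pure capillary waves that we know of concern small waves, and follow from the dispersive estimates in \cite{GMS,Wang}.

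Our starting point is that, without gravity, there are arbitrarily long linear waves which are stationary in the frame of the solitary wave. A localized solution cannot radiate, so the Fourier transform of its nonlinear terms must vanish at the frequencies of these waves. The idea of exploiting this as the frequency tends to zero is due to Gravejat \cite{Gr}, for supersonic Gross--Pitaevskii waves; see also \cite{Maris}. In finite depth we combine it with the classical balance of vertical momentum (cf.\ \cite{BO}), and find that the fluid is at rest on the bottom.

In infinite depth there is no bottom, and the proof is longer. We first expand the solution at infinity in homogeneous terms, using a version of Agmon's division argument \cite{Agmon}. For waves with gravity, the leading term of such an expansion was found by Wheeler \cite{Wh}. We then show that the leading term, whatever its order, interacts with itself to produce a logarithm at zero frequency. The coefficient of the logarithm has a sign, and this forces radiation. Hence the solution decays faster than any power, and a unique continuation argument at infinity shows that it vanishes.

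\section{The equations in physical variables}

We write points as $(x,y)\in\R^d\times\R$, so that $d=2$ is the 3D case, and we denote the depth by $h\in(0,\infty]$. The fluid domain $\Omega\subset\{y>-h\}$ is open and connected, with $C^2$ boundary. The boundary is the disjoint union of the bottom $\{y=-h\}$, which is absent if $h=\infty$, and the free surface $\Gamma$, with outer unit normal $\nn$. Our standing assumption is that outside a compact set $\Omega$ coincides with
\[
\Omega_\eta=\{-h<y<\eta(x)\},
\]
where $\eta\in C^2(\R^d)$ is Lipschitz and tends to zero at infinity. Within the compact set $\Gamma$ may overturn and may have any topology. We are free to change $\eta$ on a compact set, and so we may assume that $|\eta|\le\min(1,h/2)$.

A wave with velocity $ce_1$, $c\neq0$, and surface tension $\sigma>0$ has a velocity potential $\phi\in C^2(\overline\Omega)$ which satisfies
\begin{equation}\label{WW}
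\left\{
\begin{aligned}
&\Delta\phi=0 &&\text{in }\Omega,\\
&\partial_y\phi=0 &&\text{on }\{y=-h\},\\
&(\nabla\phi-ce_1)\cdot\nn=0 &&\text{on }\Gamma,\\
&c\,\partial_1\phi-\tfrac12|\nabla\phi|^2=\sigma\dv_\Gamma\nn &&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
The last two equations are the kinematic and Bernoulli conditions. On the graph of $\eta$ we have $\dv_\Gamma\nn=-\nabla\cdot(\nabla\eta/\sqrt{1+|\nabla\eta|^2})$. After a reflection and a rescaling we may take
\[
c=\sigma=1,
\]
and we do so from now on.

\begin{rem}\label{Flat}
It suffices to prove that $\nabla\phi=0$. Indeed, $e_1$ is then tangent to $\Gamma$, so $\Gamma$ is a union of lines parallel to $e_1$. Since $\eta\to0$, all these lines lie at height zero, and $\Gamma=\{y=0\}$.
\end{rem}

\section{The equations in Fourier variables}

In place of holomorphic coordinates, we write \eqref{WW} as a constant coefficient system with nonlinear sources, and take the Fourier transform $\hat u(k)=\int e^{-ik\cdot x}u\,dx$. Throughout, $\rho=|k|$.

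\subsection{Finite depth}
Multiply $\phi$ by a smooth function of $x$ which vanishes on a large ball and equals one outside a larger ball. We regard the product $\tilde\phi$ as a function on $\Omega_\eta$, and set $\psi(x)=\tilde\phi(x,\eta(x))$.

\begin{lem}\label{FiniteSystem}
Suppose that $h<\infty$, $\eta\in H^1(\R^d)$ and $\nabla\phi\in L^2(\Omega)$. Put $\Lambda=\rho\tanh(h\rho)$. Then $\hat\psi\in L^2_{loc}(\R^d\setminus0)$, and for $k\ne0$
\begin{equation}\label{FS}
\Lambda\hat\psi+ik_1\hat\eta=\cF,\qquad -ik_1\hat\psi+\rho^2\hat\eta=\cG,
\end{equation}
where $\cF$ and $\cG$ are continuous on all of $\R^d$ and
\begin{equation}\label{Bottom}
\cG(0)=-\frac12\int_{\R^d}|\nabla\phi(x,-h)|^2\,dx.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(x,z)=\tilde\phi(x,z+(1+z/h)\eta(x))$ on the strip $\Sigma=\R^d\times(-h,0)$. Then $\nabla\Phi\in L^2(\Sigma)$, so $\nabla\psi\in H^{-1}$ and $\hat\psi\in L^2_{loc}(\R^d\setminus0)$. The first three equations in \eqref{WW} give, for test functions $\zeta$,
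\[
\int_\Sigma(I+Q)\nabla\Phi\cdot\nabla\zeta=-\int_{\R^d}\partial_1\eta\,\zeta(x,0)\,dx+\int\zeta\,d\mu_0 .
\]
Here $|Q|\lesssim|\eta|+|\nabla\eta|$, so that $Q\nabla\Phi\in L^1(\Sigma)$, and $\mu_0$ is a finite measure with compact support which comes from the cutoff. We take for $\zeta$ a smooth, compactly supported superposition of the harmonic functions
\[
\zeta_k=e^{-ik\cdot x}\frac{\cosh(\rho(z+h))}{\cosh(\rho h)}.
\]
This gives the first equation in \eqref{FS}, with
$\cF(k)=\int\zeta_k\,d\mu_0-\int_\Sigma Q\nabla\Phi\cdot\nabla\zeta_k$, which is continuous.

For the second equation let $b=\phi(\cdot,-h)$. Even reflection across the bottom and the mean value inequality show that $\nabla b\in L^2$. Let $P=\partial_1\phi-\frac12|\nabla\phi|^2$ be the pressure. The vector field $\partial_y\phi\,(\nabla\phi-e_1)+Pe_y$ is divergence free. We test this against $\chi(x)\in C_c^\infty(\R^d)$. On $\Gamma$ we use the boundary conditions and the first variation of area,
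\[
\int_\Gamma\chi\nn_y\dv_\Gamma\nn\,dS=\int_\Gamma\dv_\Gamma(\chi e_y)\,dS=-\int_\Gamma\nn_y\,\nn\cdot\nabla\chi\,dS .
\]
The result is
\[
\int\chi\Big(\partial_1b-\frac12|\nabla b|^2\Big)dx
=-\int_\Gamma\nn_y\,\nn\cdot\nabla\chi\,dS+\int_\Omega\partial_y\phi\,\partial_1\chi-\int_\Omega\partial_y\phi\,\nabla\phi\cdot\nabla\chi .
\]
For large $|x|$ we have $\int_{-h}^\eta\partial_y\phi\,dy=\psi-b$, and the horizontal part of $-\nn_y\nn\,dS$ is $(\nabla\eta+O(|\nabla\eta|^2))\,dx$. Hence the right hand side equals
\[
\int\nabla\eta\cdot\nabla\chi\,dx+\int(\psi-b)\,\partial_1\chi\,dx+\int\nabla\chi\cdot d\mu
\]
for a finite vector measure $\mu$ on $\R^d$. The terms linear in $b$ cancel, and we are left with
\[
-\partial_1\psi-\Delta\eta=-\tfrac12|\nabla b|^2+\nabla\cdot\mu .
\]
Taking the Fourier transform completes the proof.
\end{proof}

\subsection{Infinite depth}\label{DeepSetup}
Now let $d=2$ and $h=\infty$. We assume only that \eqref{WW} holds outside a compact set, and that $\nabla\phi\to0$ at infinity.

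Outside a large ball, $\eta$ and $\nabla\phi$ are smooth, with bounded derivatives of all orders. Indeed, the Lipschitz graph of $\eta$ has bounded mean curvature, so $\nabla\eta$ is uniformly H\"older continuous by the De Giorgi--Nash theorem. The Schauder estimates for the Neumann problem and for the mean curvature equation, applied in turn, then gain one derivative in each round.

We change $\eta$ on a compact set to make it smooth, cut $\phi$ off inside a large ball, and apply Seeley's extension \cite{Seeley} across the graph of $\eta$. This produces a smooth function $\tilde\phi$ on $\{y\le1\}$ which equals $\phi$ in $\Omega$ outside a ball, and whose derivatives of positive order are all bounded. Set
\[
\psi=\tilde\phi(\cdot,0),\qquad \nu=\partial_y\tilde\phi(\cdot,0),\qquad F=\Delta_{x,y}\tilde\phi\ \text{ on }\{y\le0\},
\]
and define the sources
\[
f_1=\nu+\partial_1\eta,\qquad f_2=-\partial_1\psi-\Delta\eta,\qquad F^*=\sup_{y\le0}|F(\cdot,y)| .
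\]
The function $F$ is supported in a strip $-H\le y\le0$. For large $|x|$ it vanishes when $y\le\eta(x)$, so by Taylor's theorem
\begin{equation}\label{Fsmall}
|\partial^\alpha F(x,y)|\lesssim_{\alpha,L}|\eta(x)|^L\qquad\text{for all }\alpha,L\text{ and large }|x| .
\end{equation}
We measure the size of the solution by
\[
w=\sum_{|\alpha|\le4}|\partial^\alpha\eta|+\sum_{1\le|\alpha|\le4}|\partial^\alpha\psi| .
\]

\begin{lem}
For large $|x|$,
\begin{equation}\label{Quad}
\begin{aligned}
f_1&=\nabla\cdot(\eta\nabla\psi)+O(w^3),\\
f_2&=-\eta\,\partial_1^2\eta-\tfrac12(\partial_1\eta)^2-\tfrac12|\nabla\psi|^2+O(w^3).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The kinematic condition says that
\begin{equation}\label{f1}
f_1=\nabla\eta\cdot(\nabla_x\tilde\phi)(x,\eta)-\eta\int_0^1\partial_y^2\tilde\phi(x,\tau\eta)\,d\tau .
\end{equation}
Each term has a factor $\eta$ or $\nabla\eta$, so the derivatives of $\nu=f_1-\partial_1\eta$ up to order three are $O(w)$. By \eqref{Fsmall} we can trade $\partial_y^2$ for $-\Delta_x$. Thus the derivatives of $\tilde\phi$ of orders one to three are $O(w)$ at $y=0$, and hence for all $y$ between $0$ and $\eta$. Now \eqref{f1} gives $f_1,\nabla f_1=O(w^2)$, as well as the first formula. Expanding the Bernoulli condition about $y=0$ gives
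\[
f_2=\eta\,\partial_1\nu-\tfrac12\nu^2-\tfrac12|\nabla\psi|^2+O(w^3),
\]
and it remains to substitute $\nu=f_1-\partial_1\eta$.
\end{proof}

Since $\tilde\phi$ grows at most linearly, solving $\Delta\tilde\phi=F$ gives, for $k\ne0$,
\begin{equation}\label{theta}
\widehat{\tilde\phi}(k,y)=e^{\rho y}\theta(k)+\int_{-\infty}^y\frac{\sinh(\rho(y-y'))}{\rho}\hat F(k,y')\,dy'
\end{equation}
for some $\theta$. Evaluating this and its $y$ derivative at $y=0$, we get
\begin{equation}\label{theta2}
\hat\psi=\theta-\int\frac{\sinh(\rho y)}\rho\hat F\,dy,\qquad
ik_1\hat\eta=\hat f_1-\rho\theta-\int\cosh(\rho y)\hat F\,dy .
\end{equation}
Note that $\cosh(\rho y)$ and $\sinh(\rho y)/\rho$ are entire functions of $k$. Eliminating $\theta$, we arrive at the system
\begin{equation}\label{DS}
\rho\hat\psi+ik_1\hat\eta=\cF:=\hat f_1-\int e^{\rho y}\hat F\,dy,\qquad -ik_1\hat\psi+\rho^2\hat\eta=\hat f_2 .
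\end{equation}
Its determinant is $p(k)=\rho^3-k_1^2$. We will use it in the two equivalent forms
\begin{gather}
p\hat\psi=\rho^2\cF-ik_1\hat f_2,\qquad p\hat\eta=ik_1\cF+\rho\hat f_2,\label{Cramer}\\
(\rho^{3/2}\pm k_1)(\hat\psi\pm i\rho^{1/2}\hat\eta)=\rho^{1/2}\cF\pm i\hat f_2 .\label{Diag}
\end{gather}

\subsection{Function spaces and division}
We set $L^2_s=\jb{x}^{-s}L^2(\R^2)$ and $L^2_{s-}=\bigcap_{s'<s}L^2_{s'}$, and define $L^1_s$ similarly. If $v$ is smooth with bounded derivatives of all orders, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
|\partial^\alpha v(x)|\lesssim_{\alpha,\epsilon}\|v\|_{L^2(B(x,1))}^{1-\epsilon},\qquad 0<\epsilon<1.
\end{equation}
Thus a power rate of decay passes from $v$ to its derivatives with an arbitrarily small loss. By H\"older's inequality, $v\in L^2_{s-}$ also implies $\partial^\alpha v\in L^2_{s-}$.

\begin{lem}\label{Div}
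Let $q$ be real and smooth near $k_0$, with $q(k_0)=0$ and $\nabla q(k_0)\ne0$, and let $Z$ be square integrable near $k_0$.
\begin{enumerate}[(a)]
\item If $qZ$ is continuous, then it vanishes at $k_0$.
\item If $d=2$, $s>1$ and $\varphi$ is a smooth cutoff supported near $k_0$, then $\|\varphi Z\|_{H^{s-1}}\lesssim\|\varphi qZ\|_{H^s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $1/q$ is not square integrable near $k_0$. For (b) we change coordinates so that $q=k_1$. By (a), $G=k_1\varphi Z$ vanishes when $k_1=0$, so $\varphi Z=\int_0^1(\partial_1G)(\tau k_1,k_2)\,d\tau$. The dilation in the integrand has norm at most $\tau^{-1/2}$ on $H^{s-1}$.
\end{proof}

To keep track of the behaviour near $k=0$, we say that a function $U$ on $\R^2\setminus0$ belongs to $\cR^s_a$ if
\[
\|\varphi\,U(\lambda\,\cdot)\|_{H^s}\lesssim_\varphi\lambda^a\qquad\text{for all }\varphi\in C_c^\infty(\R^2\setminus0),\ 0<\lambda\le1 .
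\]
Multiplication by a smooth homogeneous function of degree $b$ maps $\cR^s_a$ to $\cR^s_{a+b}$. For $s>1$, elements of $\cR^s_a$ are continuous on $\R^2\setminus0$ and are $O(\rho^a)$ near the origin.

\begin{lem}\label{Classes}
\begin{enumerate}[(a)]
\item If $s>1$ is not an integer, then each $U\in H^s_{loc}(\R^2)$ is the sum of a polynomial and an element of $\cR^s_{s-1}$.
\item If $U\in\cR^s_a$ and $\chi\in C_c^\infty(\R^2)$, then $\chi U\in H^{s'}$ whenever $0\le s'\le s$ and $s'<a+1$.
\item If $s>1$, $Z\in L^2_{loc}(\R^2\setminus0)$ and $(\rho^{3/2}\pm k_1)Z\in\cR^s_a$, then $Z\in\cR^{s-1}_{a-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $H^s\subset C^{s-1}$, subtracting the Taylor polynomial of degree $\lfloor s\rfloor-1$ leaves a remainder which is $O(\rho^{s-1})$. The subtraction does not change the $H^s$ seminorm, and this seminorm scales like $\lambda^{s-1}$.

(b) The dyadic piece of $\chi U$ at $|k|\sim\lambda$ has $H^{s'}$ norm $O(\lambda^{a+1-s'})$.

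(c) After rescaling, the factor becomes $\lambda q_\lambda$, where $q_\lambda=\lambda^{1/2}\rho^{3/2}\pm k_1$. The zeros of $q_\lambda$ in $\R^2\setminus0$ are nondegenerate for every $\lambda\in[0,1]$. Indeed, $k\cdot\nabla q_\lambda=\frac12\lambda^{1/2}\rho^{3/2}$ at a zero, and $\nabla q_0=\pm e_1$. By compactness, Lemma \ref{Div}(b) applies uniformly in $\lambda$.
\end{proof}

\section{No solitary waves in finite depth}

\begin{thm}\label{Finite}
Let $d\ge2$ and $h<\infty$. Suppose that $(\Omega,\phi)$ solves \eqref{WW}, with $\eta\in H^1(\R^d)$ and $\nabla\phi\in L^2(\Omega)$. Then $\nabla\phi=0$ and $\Gamma=\{y=0\}$.
\end{thm}

\begin{proof}
The system \eqref{FS} can be written as
\[
(\rho\Lambda^{1/2}\pm k_1)(\Lambda^{1/2}\hat\psi\pm i\rho\hat\eta)=\rho\cF\pm i\Lambda^{1/2}\cG .
\]
Near the origin $\rho\Lambda^{1/2}$ is $O(\rho^2)$, and its gradient is $O(\rho)$. So for each small $k'\in\R^{d-1}\setminus0$, and each sign, the first factor has a nondegenerate zero $(k_1,k')$ with $k_1=O(|k'|^2)$. The second factor is square integrable near this point. By Lemma \ref{Div}(a), the right hand side vanishes there. Dividing by $\rho$ and letting $k'\to0$, we find that
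\[
\cF(0)\pm i\sqrt h\,\cG(0)=0
\]
for both signs. Hence $\cG(0)=0$, and $\nabla\phi=0$ on the bottom by \eqref{Bottom}. A harmonic function with constant Dirichlet data and zero Neumann data on a hyperplane is constant. Since $\Omega$ is connected, $\nabla\phi=0$ throughout, and Remark \ref{Flat} applies.
\end{proof}

For $d=1$ the zeros used above do not accumulate at the origin, so this argument does not recover \cite{IPTT}. The two theorems together cover all dimensions.

\section{No solitary waves in infinite depth}

In infinite depth we prove a stronger statement, in which nothing is assumed about the flow in a bounded region.

\begin{thm}\label{Deep}
Let $d=2$ and $h=\infty$. Suppose that $\nabla\phi\to0$ at infinity, and that $\eta=O(|x|^{-\beta})$ for some $\beta>1$. If \eqref{WW} holds outside a compact set, then $\nabla\phi$ and $\eta$ vanish outside a compact set. If \eqref{WW} holds everywhere, then $\nabla\phi=0$ and $\Gamma=\{y=0\}$.
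\end{thm}

\begin{rem}
The first assertion is false for the linearized equations, which are solved away from the origin by
\[
\eta=\partial_1|x|^{-3},\qquad \phi=(\partial_1^2-\partial_y^3)\,\partial_y(|x|^2+y^2)^{-1/2}.
\]
The proof must therefore use the form of the quadratic terms in \eqref{Quad}.
\end{rem}

The proof occupies the rest of the paper, and uses the notation of Section \ref{DeepSetup}.

\subsection{The expansion at infinity}
We may decrease $\beta$ a finite number of times, always keeping $1<\beta<2$. By \eqref{GN}, \eqref{f1} and \eqref{Fsmall}, the functions $\eta$, $\nu$, $F$ and as many of their derivatives as we need are $O(\jb x^{-\beta})$. The Poisson kernels with $-H\le y\le0$ preserve this bound, so it also holds for
\[
v=\nu-\int e^{y|D|}F\,dy
\]
and for $\nabla v$. By \eqref{DS}, $\nabla\psi$ differs from the Riesz transform $\nabla|D|^{-1}v$ by a polynomial. The Riesz kernel is $O(|x|^{-2})$ and has mean zero on circles, so $\nabla|D|^{-1}v=O(\jb x^{-\beta}\log(2+|x|))$. The polynomial vanishes because $\nabla\psi\to0$. Using \eqref{GN} once more, we conclude that
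\begin{equation}\label{wdecay}
w\lesssim\jb x^{-\beta}.
\end{equation}
In particular, $\eta$ and $\nabla\psi$ belong to $L^2$.

Call $s$ \emph{admissible} if $s>1$, $s$ is not an integer, and $f_1,f_2,F^*\in L^2_s$. By \eqref{Fsmall}, \eqref{Quad} and \eqref{wdecay}, every $s$ slightly larger than $1$ is admissible. By a \emph{tail} we mean a smooth function on $\R^2$ which, for $|x|\ge1$, is a finite linear combination of derivatives of $|x|^{-3}$. A tail is thus a finite sum of homogeneous terms of integer degrees at most $-3$.

\begin{lem}\label{Expansion}
Let $s$ be admissible. After adding a constant to $\phi$ and $\tilde\phi$, we can write $\psi=\psi^\circ+\psi^\sharp$ and $\eta=\eta^\circ+\eta^\sharp$, where $\psi^\circ,\eta^\circ$ are tails and
\[
\psi^\sharp,\ \nabla\eta^\sharp\in L^2_{(s-1)-},\qquad \eta^\sharp\in L^2_{(s-\frac32)-}.
\]
\end{lem}

\begin{proof}
Let $\cP$ be the algebra of polynomials in $k_1,k_2,\rho$, and let $\cP_0$ be the span of $\rho^j$ and $k_2\rho^j$, $j\ge0$. Since $k_2^2=\rho^2-k_1^2$, we have $\cP=\cP_0+k_1\cP$. Splitting $e^{\rho y}$ into its even and odd parts shows that $\cF\in H^s_{loc}+\rho H^s_{loc}$. By Lemma \ref{Classes}(a), both $\cF$ and $\hat f_2$ lie in $\cP+\cR^s_{s-1}$.

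Let $L(q_1,q_2)=(\rho q_1+ik_1q_2,\,-ik_1q_1+\rho^2q_2)$ denote the left hand side of \eqref{DS}. For $A\in\cP$,
\[
(k_1A,0)=L(0,-iA)+(0,i\rho^2A),\qquad (0,k_1A)=L(iA,0)-(i\rho A,0).
\]
Modulo the range of $L$, the first identity raises the degree by one, and the second preserves the degree and moves the term to the first component. Terms of degree larger than $s$ lie in $\cR^s_{s-1}$. So after finitely many steps we find $q_1,q_2\in\cP$ and $a_1,a_2\in\cP_0$ such that
\[
L(\hat\psi-q_1,\hat\eta-q_2)-(a_1,a_2)\in\cR^s_{s-1}\times\cR^s_{s-1}.
\]
Put $Z_\pm=(\hat\psi-q_1)\pm i\rho^{1/2}(\hat\eta-q_2)$. As in \eqref{Diag},
\begin{equation}\label{Z}
(\rho^{3/2}\pm k_1)Z_\pm-(\rho^{1/2}a_1\pm ia_2)\in\cR^s_{s-1}.
\end{equation}
By Lemma \ref{Div}(a), $\rho^{1/2}a_1\pm ia_2=O(\rho^{s-1})$ on the curve $k_1=\mp\rho^{3/2}$. On either curve $k_2$ takes both of the values $\pm\rho\sqrt{1-\rho}$. The functions $a_j$ depend only on $\rho$ and $k_2$, and are affine in $k_2$. Comparing the four choices of signs, we see that $\rho^{1/2}a_1$ and $a_2$ contain only terms of degree at least $s-1$. They can therefore be dropped from \eqref{Z}.

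Lemma \ref{Classes}(c) now gives $Z_\pm\in\cR^{s-1}_{s-2}$, that is,
\[
\hat\psi-q_1\in\cR^{s-1}_{s-2},\qquad \hat\eta-q_2\in\cR^{s-1}_{s-5/2}.
\]
Let $\chi\in C_c^\infty$ equal one for $|k|\le2$. The inverse Fourier transform of $\chi q_j$ is the sum of a tail and a Schwartz function. Lemma \ref{Classes}(b) gives the stated bounds for the contributions of $\chi(\hat\psi-q_1)$ and $\chi(\hat\eta-q_2)$; the bound for $\eta^\sharp$ is trivial if $s\le3/2$. For $|k|\ge2$ we have $p\ge\rho^3/2$, so \eqref{Cramer} shows that $(1-\chi)\hat\psi$ and $(1-\chi)\jb k\hat\eta$ are in $H^s$. Finally, since $\eta,\nabla\psi\in L^2$, the only possible contribution from $k=0$ is a constant in $\psi$.
\end{proof}

\subsection{The tails vanish}

\begin{lem}\label{Rapid}
The functions $\psi$ and $\eta$ are Schwartz.
\end{lem}

\begin{proof}
Fix $0<\delta<\min(\beta-1,\frac12)$. Let $s$ be admissible, and apply Lemma \ref{Expansion}. Let $-m$ be the highest degree of homogeneity which occurs in $\psi^\circ$ or $\eta^\circ$, with $m=\infty$ if there is none. Thus $m\ge3$.

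We substitute the expansion into \eqref{Quad}. By \eqref{GN}, the derivatives of positive order of $\psi^\sharp$ and $\eta^\sharp$ lie in $L^2_{(s-1)-}$. A quadratic term containing one of them has another factor which is $O(\jb x^{-\beta})$, and so it lies in $L^2_{s+\delta}$. So does the product of $\eta^\sharp$ with a tail. Also, $w^3$ is bounded by $\jb x^{-3m}$ plus $\jb x^{-2\beta}$ times a function in $L^2_{(s-3/2)-}$. Since $3m\ge2m+3$, we obtain
\begin{equation}\label{Sources}
\begin{aligned}
f_1&=\nabla\cdot(\eta^\circ\nabla\psi^\circ)+E_1,\qquad F^*=E_3,\\
f_2&=-\eta^\circ\partial_1^2\eta^\circ-\tfrac12(\partial_1\eta^\circ)^2-\tfrac12|\nabla\psi^\circ|^2+E_2,
\end{aligned}
\end{equation}
where $E_j\in L^2_{s+\delta}+O(\jb x^{-2m-3})$. We claim that
\begin{equation}\label{Claim}
2m+1\ge s+\delta .
\end{equation}
The lemma follows from this. Indeed, the explicit terms in \eqref{Sources} are $O(\jb x^{-2m-2})$, so they lie in $L^2_{(2m+1)-}$. Hence every non-integer in $(1,s+\delta)$ is admissible. Iterating, we may take $s$ arbitrarily large, and $m$ then tends to infinity by \eqref{Claim}. Thus $\psi$ and $\eta$ belong to every $L^2_s$, and \eqref{GN} applies.

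Suppose that \eqref{Claim} fails. Then $m$ is finite and $E_j\in L^1_{2m}$. Let $\psi_m$ and $\eta_m$ be the terms of degree $-m$ in the tails; they are not both zero. In the equation $\partial_1\psi=-\Delta\eta-f_2$, every term other than $\partial_1\psi_m$ lies in $L^2_m$ on $\{|x|>1\}$. A nonzero homogeneous function of degree $-m-1$ does not. Therefore $\partial_1\psi_m=0$, and since $\psi_m$ decays, $\psi_m=0$. Now \eqref{Sources} shows that $f_1$, $F^*$ and $f_2-g\mathbf 1_{|x|>1}$ all belong to $L^1_{2m}$, where
\[
g=-\eta_m\partial_1^2\eta_m-\tfrac12(\partial_1\eta_m)^2
\]
is homogeneous of degree $-2m-2$.

The Fourier transform of a function in $L^1_{2m}$ is $C^{2m}$. To find that of $g\mathbf 1_{|x|>1}$, we subtract from $e^{-ik\cdot x}$ its Taylor polynomial of degree $2m-1$, and split the integral at $|x|=1/\rho$. The outer part is $O(\rho^{2m})$. In the inner part the Taylor term of degree $2m$ gives a logarithm, and the remainder gives $O(\rho^{2m})$. Thus, as $k\to0$,
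\[
\cF\in\cP+O(\rho^{2m}),\qquad \hat f_2-\Pi(k)\log\frac1\rho\in\cP+O(\rho^{2m}),
\]
where
\[
\Pi(k)=\frac{(-1)^m}{(2m)!}\int_{S^1}(k\cdot\vartheta)^{2m}g(\vartheta)\,d\vartheta .
\]
Consider the curve $k(\tau)=(-\tau^3,\tau^2\sqrt{1-\tau^2})$, $0<\tau<1$, on which $\rho=\tau^2$ and $\rho^{3/2}+k_1=0$. By \eqref{Diag} and Lemma \ref{Div}(a), we have $\tau\cF+i\hat f_2=0$ along it. Since $\Pi(k(\tau))=\tau^{4m}(\Pi(e_2)+O(\tau))$, it follows that
\[
\Pi(e_2)\,\tau^{4m}\log\tau=A(\tau)+O(\tau^{4m})\qquad\text{as }\tau\to0,
\]
with $A$ analytic at $\tau=0$. This forces $\Pi(e_2)=0$.

On the other hand, projecting the circle radially onto the lines $x_2=\pm1$ and integrating by parts gives
\[
\int_{S^1}\vartheta_2^{2m}g(\vartheta)\,d\vartheta=\sum_\pm\int_\R g(x_1,\pm1)\,dx_1=\frac12\sum_\pm\int_\R(\partial_1\eta_m)^2(x_1,\pm1)\,dx_1 .
\]
So $\partial_1\eta_m$ vanishes on these lines, and by homogeneity everywhere. Hence $\eta_m=0$, which is a contradiction. This proves \eqref{Claim}.
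\end{proof}

\subsection{Exponential decay}
By Lemma \ref{Rapid}, the functions $f_1$, $f_2$ and $F(\cdot,y)$ are Schwartz as well, uniformly in $y$. Then \eqref{theta2} shows that both $\theta$ and $\rho\theta$ are smooth at $k=0$. As $\rho$ is not a quotient of two polynomials,
\begin{equation}\label{flat}
\theta\text{ vanishes to infinite order at }k=0 .
\end{equation}
We want to show that $\theta$ is analytic. From \eqref{theta2} and the second equation in \eqref{DS} we get
\begin{equation}\label{S}
p\,\theta=S:=\rho^2\hat f_1-ik_1\hat f_2-\int\Big(\rho^2\cosh(\rho y)+k_1^2\frac{\sinh(\rho y)}\rho\Big)\hat F\,dy .
\end{equation}
The function $S$ is smooth, vanishes to infinite order at the origin, and depends on the sources only through entire multipliers.

The next lemma is a linear estimate with the weight $|x|^n$. It loses a factor $(3/2)^n$, and it is essential that $3/2<2$, since the quadratic nonlinearity will recover almost $2^n$. Let
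\[
N=|(1-\Delta)^2f_1|+|(1-\Delta)^2f_2|+\sup_y|(1-\Delta_x)^2F(\cdot,y)| .
\]
From now on all constants are independent of $n$.

\begin{lem}\label{Weighted}
There is a constant $C$ such that, for all integers $n\ge2$ and all $|x|\ge1$,
\[
|x|^{n-1}\big(|\psi(x)|+|\partial_1\eta(x)|\big)\lesssim\Big(\frac32\Big)^nM_n,\qquad M_n:=\int(|z|+Cn)^{n+1}N(z)\,dz .
\]
\end{lem}

\begin{proof}
By compactness it suffices to consider $x$ such that $x/|x|$ is within $0.04$ of a fixed unit vector $\omega_0$. We will use unit vectors $\omega$ with $\omega\cdot\omega_0>0.99$. For these,
\[
R:=x\cdot\omega\ge0.95\,|x| ,
\]
and we write $k=r\omega+r'\omega^\perp$.

The set $V=\{p=0\}$ lies in the unit disc, and $k\cdot\nabla p=\rho^3\ne0$ on $V\setminus0$. So we can cover $\R^2$ by finitely many open sets of the following three kinds, each with its own $\omega$:
\begin{enumerate}[(i)]
\item the set $\{|k|>2\}$, and discs at a positive distance from $V$;
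\item small rectangles in $(r,r')$, away from the origin, in which $V$ is a graph $r=r_0(r')$ and $(r-r_0(r'))/p$ is analytic;
\item one small disc centered at the origin, for which $\omega_1\ne0$.
\end{enumerate}
Take a smooth partition of unity subordinate to this cover, and convolve it $n+1$ times with a mollifier of width $\epsilon/n$, as in \cite[Section 1.4]{Hor}. Its members $\chi$ then satisfy $|D^j\chi|\le(Cn)^j$ for $j\le n+1$, and are supported in fixed closed subsets of the covering sets. Here $|D^j\chi|$ is the norm of the $j$-th derivative as a multilinear form on $\mathbb C^2$, with the Hermitian norm.

Let $v$ be one of $f_1$, $f_2$, $F(\cdot,y)$, and let $b$ be holomorphic and bounded within a fixed distance of the support of $\chi$. Write $\hat v=\jb k^{-4}\hat u$ with $u=(1-\Delta)^2v$. Since $|D^j\hat u|\le\int|z|^jN\,dz$, Cauchy's estimates and the Leibniz rule give
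\begin{equation}\label{Leibniz}
|D^j(\chi b\hat v)|\lesssim\jb k^{-4}M_n,\qquad j\le n+1 .
\end{equation}
We now estimate $\int e^{ik\cdot x}\chi U\,dk$, where $U$ is $\hat\psi$ or $ik_1\hat\eta$.

In case (i), \eqref{Cramer} expresses $\chi U$ as a sum of terms $\chi b\hat v$ and of integrals of such terms over $-H\le y\le0$. Integrating by parts $n$ times in $r$ gives the bound $R^{-n}M_n$.

In case (ii), the same description applies to $G=(r-r_0)\chi U$. Since $G$ vanishes at $r=r_0$,
\[
\partial_r^n(\chi U)=\int_0^1\tau^n(\partial_r^{n+1}G)(r_0+\tau(r-r_0),r')\,d\tau=O(M_n),
\]
and we again obtain $R^{-n}M_n$.

In case (iii) we use \eqref{theta2}. The terms without $\theta$ are treated as in case (i), so it remains to estimate
\[
I_l=\int e^{ik\cdot x}\rho^l\chi\theta\,dk,\qquad l=0,1 .
\]
We do this by moving the contour to $\kappa=k+it\omega$ with $t=|k|$. For $0\le t<|k|$ the number $\kappa\cdot\kappa$ has positive real part. Hence $\rho$ and $p$ extend holomorphically in $r+it$ to this region, and continuously to its closure. Moreover
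\[
|\operatorname{Im}\rho(\kappa)^{3/2}|\lesssim t|k|^{1/2},\qquad \operatorname{Im}\kappa_1=t\omega_1 .
\]
(For the first bound, differentiate in $t$ when $t\le|k|/2$, and use $|\rho(\kappa)|\lesssim|k|$ otherwise.) If the disc is small enough, then both factors of $p=(\rho^{3/2}-\kappa_1)(\rho^{3/2}+\kappa_1)$ have size at least $t|\omega_1|/2$, and so
\begin{equation}\label{plower}
|p(\kappa)|\gtrsim t^2,\qquad 0<t\le|k| .
\end{equation}

Let $G=\chi S$. By \eqref{S} and \eqref{Leibniz}, $|D^{n+1}G|\lesssim M_n$. We extend $G$ by
\[
\tilde G(k,t)=\sum_{j=0}^n\frac{(it)^j}{j!}\partial_r^jG(k),\qquad\text{so that}\qquad
|(\partial_r+i\partial_t)\tilde G|\lesssim\frac{t^n}{n!}M_n .
\]
Put $v_\tau=(1-\tau)k+it\omega$ and consider $\sum_{j\le n}\frac1{j!}D^jG(\tau k)[v_\tau,\dots,v_\tau]$. This equals $\tilde G$ at $\tau=1$, it vanishes at $\tau=0$ by \eqref{flat}, and its $\tau$ derivative telescopes. Therefore
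\[
\tilde G(k,t)=\frac1{n!}\int_0^1D^{n+1}G(\tau k)[k,v_\tau,\dots,v_\tau]\,d\tau .
\]
When $t=|k|$ we have $|v_\tau|\le\sqrt2|k|$, and so
\begin{equation}\label{Cone}
|\tilde G(k,|k|)|\lesssim\frac{2^{n/2}|k|^{n+1}}{n!}M_n .
\end{equation}

Fix $r'\ne0$. Since $G=p\chi\theta$ and $p$ is analytic near the line in question, $\tilde G$ differs by $O(t^{n+1})$ from $p(\kappa)$ times the corresponding extension of $\chi\theta$. By \eqref{plower} and $n\ge2$, it follows that $\tilde G/p(\kappa)\to\chi\theta$ uniformly in $r$ as $t\to0$. We apply Green's formula to $e^{i\kappa\cdot x}\rho(\kappa)^l\tilde G/p(\kappa)$ in the region $0<t<|k|$ of the $(r,t)$ plane, and then integrate in $r'$. Using $|e^{i\kappa\cdot x}|=e^{-tR}$, \eqref{plower} and \eqref{Cone}, we get
\begin{align*}
|I_l|&\lesssim\frac{M_n}{n!}\Big(\int_0^\infty e^{-tR}t^{n-2}\,dt+2^{n/2}\int_{\R^2}e^{-|k|R}|k|^{n-1}\,dk\Big)\\
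&\lesssim M_n\big(R^{1-n}+2^{n/2}R^{-n-1}\big).
\end{align*}
Since $\sqrt2/0.95<3/2$, the lemma follows.
\end{proof}

\begin{lem}\label{Exp}
The functions $\psi$ and $\eta$ decay exponentially.
\end{lem}

\begin{proof}
Let $\mu_n=\sup_{|x|\ge1}|x|^n(|\psi|+|\eta|)$, which is finite by Lemma \ref{Rapid}. We apply Lemma \ref{Weighted} with $n+3$ in place of $n$, and recover $\eta$ by integrating $\partial_1\eta$ along an outgoing ray parallel to $e_1$. This gives
\begin{equation}\label{mu}
\mu_n\lesssim\Big(\frac32\Big)^n\int(|z|+Cn)^{n+4}N(z)\,dz .
\end{equation}
Let $W(z)=\sup_{B(z,2)}(|\psi|+|\eta|)$. By \eqref{Fsmall}, \eqref{Quad} and two applications of \eqref{GN}, we have $N\lesssim W^{19/10}$ for large $|z|$. Since $W$ decays rapidly, this implies $N\lesssim\jb z^{-7}W^{9/5}$.

Split the integral in \eqref{mu} at $|z|=C_1n$. We choose $C_1$ so large that, in the outer region, the last bound holds and $|z|+Cn\le\frac{16}{15}(|z|-2)$. The inner region contributes at most $(C_2n)^n$. Let $l=\lceil5n/9\rceil$. In the outer region $(|z|-2)^lW\le\mu_l$, and $n/l\le9/5$, so
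\[
(|z|-2)^nW^{9/5}\lesssim\mu_l^{n/l}.
\]
Hence
\[
\mu_n\le(C_2n)^n+C_3\Big(\frac85\Big)^n\mu_l^{n/l}.
\]
For $K_n=\mu_n^{1/n}/n$, this implies
\[
K_n\le C_2+C_3^{1/n}\,\frac85\,\frac ln\,K_l .
\]
The coefficient of $K_l$ tends to $8/9$, and $l<n$ for $n\ge3$. By induction, the sequence $K_n$ is bounded by some $K\ge1$. Thus $|\psi|+|\eta|\le(Kn/|x|)^n$ for every $n$, and we take $n=\lfloor|x|/(eK)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Deep}]
By Lemma \ref{Exp} and \eqref{Fsmall}, both $\psi$ and $F^*$ decay exponentially. By \eqref{theta2}, $\theta$ is then real analytic on $\R^2$, and \eqref{flat} gives $\theta=0$.

Now \eqref{theta} shows that, for all sufficiently negative $y$, the Fourier transform of $\phi(\cdot,y)$ is supported at the origin. Since $\nabla\phi\to0$ at infinity, $\phi$ depends only on $y$ in that region, and being harmonic it is constant there. By analyticity $\nabla\phi=0$ outside a compact set. The kinematic condition gives $\partial_1\eta=0$ for large $|x|$, and hence $\eta=0$ for large $|x|$.

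If \eqref{WW} holds everywhere, then $\nabla\phi=0$ in the connected domain $\Omega$, and Remark \ref{Flat} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon. Spectral properties of Schr\"odinger operators and scattering theory. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 2:151--218, 1975.

\bibitem{BO} T. B. Benjamin and P. J. Olver. Hamiltonian structure, symmetries and conservation laws for water waves. \emph{J. Fluid Mech.}, 125:137--185, 1982.

\bibitem{BGW18} B. Buffoni, M. D. Groves, and E. Wahl\'en. A variational reduction and the existence of a fully localised solitary wave for the three-dimensional water-wave problem with weak surface tension. \emph{Arch. Ration. Mech. Anal.}, 228:773--820, 2018.

\bibitem{BGW22} B. Buffoni, M. D. Groves, and E. Wahl\'en. Fully localised three-dimensional gravity-capillary solitary waves on water of infinite depth. \emph{J. Math. Fluid Mech.}, 24:Paper No. 55, 2022.

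\bibitem{Craig} W. Craig. Non-existence of solitary water waves in three dimensions. \emph{Phil. Trans. R. Soc. Lond. A}, 360:2127--2135, 2002.

\bibitem{GMS} P. Germain, N. Masmoudi, and J. Shatah. Global existence for capillary water waves. \emph{Comm. Pure Appl. Math.}, 68:625--687, 2015.

\bibitem{Gr} P. Gravejat. A non-existence result for supersonic travelling waves in the Gross--Pitaevskii equation. \emph{Comm. Math. Phys.}, 243:93--103, 2003.

\bibitem{GS} M. D. Groves and S.-M. Sun. Fully localised solitary-wave solutions of the three-dimensional gravity-capillary water-wave problem. \emph{Arch. Ration. Mech. Anal.}, 188:1--91, 2008.

\bibitem{Hor} L. H\"ormander. \emph{The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem{HLTZ} T.-Y. Hsiao, Z. Liang, G. To, and Y. Zhang. Existence of pure capillary solitary waves in constant vorticity flows. arXiv:2602.01431, 2026.

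\bibitem{Hur12} V. M. Hur. No solitary waves exist on 2D deep water. \emph{Nonlinearity}, 25:3301--3312, 2012.

\bibitem{Hur15} V. M. Hur. Kinetic, potential and surface tension energies of solitary waves in deep water. \emph{J. Phys. A}, 48:42FT01, 2015.

\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru, and M. A. Taylor. No pure capillary solitary waves exist in 2D finite depth. arXiv:2104.07845, 2021.

\bibitem{IT} M. Ifrim and D. Tataru. No solitary waves in 2D gravity and capillary waves in deep water. \emph{Nonlinearity}, 33:5457--5476, 2020.

\bibitem{LN} E. Lokharu and D. Nilsson. Nonexistence of fully localized three-dimensional solitary gravity waves. arXiv:2612.05401, 2026.

\bibitem{Maris} M. Mari\c{s}. Nonexistence of supersonic traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity. \emph{SIAM J. Math. Anal.}, 40:1076--1103, 2008.

\bibitem{Seeley} R. T. Seeley. Extension of $C^\infty$ functions defined in a half space. \emph{Proc. Amer. Math. Soc.}, 15:625--626, 1964.

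\bibitem{Wang} X. Wang. Global regularity for the 3D finite depth capillary water waves. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 53:847--943, 2020.

\bibitem{Wh} M. H. Wheeler. Integral and asymptotic properties of solitary waves in deep water. \emph{Comm. Pure Appl. Math.}, 71:1941--1956, 2018.

\end{thebibliography}

\end{document}
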